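\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\lsm}{\lesssim}
\newcommand{\tu}{\tilde u}

\title[Stability for the energy critical wave equation]
{A short proof of stability for the energy critical wave equation in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the long time perturbation theorem of Bulut, Czubak,
Li, Pavlovi\'c and Zhang for the energy critical wave equation in dimensions
$d\ge 6$. The distance between two solutions is measured at each fixed time, in
one Besov norm weaker than the energy norm. This distance obeys a linear
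integral inequality, so Gronwall's lemma controls it on the whole time interval
at once. Existence and uniqueness in $C_t\dot H^1_x$ are proved as well, the
latter without paraproducts.
\end{abstract}

\maketitle

\section{Introduction}

Let $d\ge6$. This paper concerns real valued solutions on $\R\times\R^d$ of
\begin{equation}\tag{NLW}
u_{tt}-\Delta u=F(u),\qquad (u,\partial_tu)|_{t=0}=(u_0,u_1)\in\dot H^1\times L^2,
\end{equation}
where
\[
F(u)=\mu|u|^\alpha u,\qquad \alpha=\tfrac4{d-2}\le1,\qquad \mu=\pm1 .
\]
The equation and the norm of the data are both invariant under
$u\mapsto\lambda^{(d-2)/2}u(\lambda t,\lambda x)$. The sign $\mu$ will play no role.

Local existence for (NLW) is classical; see \cite{GSV,SS}. The concentration
compactness method of Kenig and Merle \cite{KM} needs more, namely stability.
Suppose that $\tu$ solves the equation up to a small error, and that the free
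evolution of the difference between its data and $(u_0,u_1)$ is small in
$L^{2(d+1)/(d-2)}_{t,x}$. One wants the true solution $u$ to exist as long as
$\tu$ does, and to stay close to it. When $d>6$ the function $F'$ is only
H\"older continuous. The usual Strichartz argument then leads to an inequality
of the type $x\le\epsilon+\delta x^\alpha$, which does not force $x$ to tend to zero
with $\epsilon$.

Nakanishi \cite{N}, for the Klein--Gordon equation, and Tao and Visan \cite{TV},
for the Schr\"odinger equation, recovered a Lipschitz estimate by working in
exotic Strichartz spaces, which have critical scaling but few derivatives.
Bulut, Czubak, Li, Pavlovi\'c and Zhang \cite{BCLPZ} carried this out for (NLW).
Their main result, \cite[Theorem 3.6]{BCLPZ}, is Theorem \ref{thm:main} below.
The simplest later treatment known to us is that of Killip and Visan
\cite[Section 3]{KV}, which is written for data close in the critical Sobolev norm
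and also covers some supercritical powers. In high dimensions the two proofs have
the same plan. An exotic space-time estimate is derived from the
Hardy--Littlewood--Sobolev inequality. The nonlinearity is estimated in the exotic
space by the fractional Leibniz rule and the chain rule for H\"older functions
\cite{V}. A second estimate bounds $F(u)-F(\tu)$ in a standard dual Strichartz
space. The two resulting nonlinear inequalities are closed together on short
intervals, and the short time result is then iterated.

We replace this plan by a single linear inequality. More precisely:

\begin{enumerate}
\item Let $p=\frac{2(d+1)}{d-1}$, $a=p/\alpha$ and $H=\dot H^{1/2,p}$. For a
suitable space $Z=\dot B^s_{r,\infty}\supset\dot H^1$, the Duhamel operator $\D$ satisfies
\begin{equation}\label{key}
\bigl\|\D\bigl(F(u)-F(v)\bigr)(t)\bigr\|_Z^a\lsm
\int_0^t\bigl(\|u\|_H^p+\|v\|_H^p\bigr)\,\|u-v\|_Z^a\,d\tau .
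\end{equation}
The integral of the weight is the $p$-th power of the Strichartz norm that
appears in the hypothesis of the theorem. Thus Gronwall's lemma applies, with no
smallness condition. Since the $Z$ norm is a supremum over frequencies,
\eqref{key} can be proved one frequency at a time, from the dispersive estimate
and the inequalities of H\"older and Bernstein. None of the steps in the plan
above is needed. Time is subdivided only to bound the size of a single solution
(Lemma \ref{lem:size}).

\item Uniqueness in $C_t\dot H^1_x$ was obtained by Planchon \cite{P} in low
dimensions and in \cite{BCLPZ} in high dimensions, by paraproduct estimates in
Besov spaces of negative order. We estimate $F(u)-F(v)$ rather than $u-v$, and do
so in a Lebesgue space. H\"older's inequality and one interpolation then suffice.
\end{enumerate}

Several of the ideas are not ours. The principle that differences should be
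measured at low regularity and critical scaling comes from \cite{N,TV}.
Lemma \ref{lem:duhamel} is an elementary non-admissible inhomogeneous
Strichartz estimate, with time exponent $\infty$; related estimates, with a Lorentz norm
in time, appear in \cite{BCL}. Norms of the type $L^\infty_t\dot B^s_{r,\infty}$
were used to compare Navier--Stokes solutions in \cite{FLT}. Inequality
\eqref{intA} is a refined Sobolev inequality as in \cite{GMO}. The use of finite
differences to handle $F'(u)$ is standard, and appears in \cite[Lemma 2.1]{BCLPZ}.
The uniqueness proof keeps from \cite{P,BCLPZ} the endpoint Strichartz estimate
and the comparison with a better solution.

Apart from textbook facts about Sobolev and Besov spaces, we quote three results:
the dispersive estimate, the standard Strichartz estimates, and the $C^1$
fractional chain rule.

\subsection*{Organization of the paper}
Section \ref{sec:prelim} fixes the notation and proves \eqref{key}. The results are
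stated in Section \ref{sec:results}. Section \ref{sec:lwp} treats existence and
uniqueness, and Section \ref{sec:pert} contains the proof of stability.

\section{Notation and Preliminaries}\label{sec:prelim}

\subsection{Notations}
Constants implied by $\lsm$ depend only on $d$. We write $\|\cdot\|_n$ for the norm
of $L^n(\R^d)$, $n'$ for the conjugate exponent, and $\delta_hf=f(\cdot+h)-f$.
The space $\dot H^1$ is regarded as a subspace of $L^{2d/(d-2)}$. Put
\[
K(t)(u_0,u_1)=\cos(t|\nabla|)u_0+\frac{\sin(t|\nabla|)}{|\nabla|}u_1,\qquad
\D f(t)=\int_0^t\frac{\sin((t-\tau)|\nabla|)}{|\nabla|}f(\tau)\,d\tau .
\]
Let $\Delta_{\le j}$ be the Fourier multiplier with symbol $\phi(2^{-j}\xi)$, where $\phi$ is
smooth and radial, equals $1$ for $|\xi|\le1$, and vanishes for $|\xi|\ge2$. Set
$\Delta_{>j}=1-\Delta_{\le j}$ and $\Delta_j=\Delta_{\le j}-\Delta_{\le j-1}$. The norm of
$f$ in $\dot B^\sigma_{n,\nu}$ is the $\ell^\nu$ norm of $2^{j\sigma}\|\Delta_jf\|_n$, and
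$\|f\|_{\dot H^{\sigma,n}}=\||\nabla|^\sigma f\|_n$.

We use the Bernstein and Sobolev inequalities and the following facts \cite{BL}.
One has $\dot B^\sigma_{n,2}\subset\dot H^{\sigma,n}\subset\dot B^\sigma_{n,\infty}$ for
$2\le n<\infty$, and $\dot H^{\sigma,n}\subset\dot B^\sigma_{n,2}$ for $1<n\le2$. Also
\begin{equation}\label{diffs}
\|f\|_{\dot B^{1/2}_{n,\infty}}\sim\sup_h\frac{\|\delta_hf\|_n}{|h|^{1/2}},\qquad
\|f\|_{\dot B^{1/2}_{n,2}}^2\sim\int_{\R^d}\frac{\|\delta_hf\|_n^2}{|h|^{d+1}}\,dh .
\end{equation}
Since $\alpha\le 1$, the nonlinearity satisfies
\begin{equation}\label{Fprime}
|F'(x)|\lsm|x|^\alpha,\qquad |F'(x)-F'(y)|\lsm|x-y|^\alpha .
\end{equation}

\subsection{Function Spaces}
Throughout the paper,
\[
p=\frac{2(d+1)}{d-1},\qquad q=\frac{2(d+1)}{d-2},\qquad
k=\frac q{1+\alpha}=\frac{2(d+1)}{d+2},\qquad H=\dot H^{1/2,p}.
\]
Note that $\frac1{p'}-\frac1p=\frac\alpha q=\frac2{d+1}$. For a time interval $I$ let
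\[
S(I)=L^q(I\times\R^d),\qquad W(I)=L^p(I;H),\qquad W'(I)=L^{p'}(I;\dot H^{1/2,p'}).
\]
A pair $(q_1,r_1)$ is \emph{admissible} if $2\le q_1\le\infty$ and
$\frac2{q_1}=(d-1)(\frac12-\frac1{r_1})$. With
$\beta(r_1)=\frac{d+1}2(\frac12-\frac1{r_1})$, we set, as in \cite{BCLPZ},
\[
\|u\|_{\dot S^1(I)}=\sup_{(q_1,r_1)\text{ admissible}}
\max\Bigl\{\|u\|_{L^{q_1}(I;\dot B^{1-\beta(r_1)}_{r_1,2})},\
\|\partial_tu\|_{L^{q_1}(I;\dot B^{-\beta(r_1)}_{r_1,2})}\Bigr\}.
\]
Membership in $\dot S^1(I)$ includes $(u,\partial_tu)\in C(I;\dot H^1\times L^2)$.
The pairs $(\infty,2)$ and $(p,p)$ are admissible and $\beta(p)=\frac12$, so this
norm controls the energy norm and the $W$ norm.

Differences will be measured in $Z$, and their sources in $Z'$, where
\[
Z=\dot B^s_{r,\infty},\qquad Z'=\dot B^s_{r',\infty},\qquad
a=\frac p\alpha,\qquad s=\frac1{2a},\qquad \frac dr=\frac{d-2}2+s .
\]
(The prime on $Z'$ does not denote the dual space.) Explicitly,
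$s=\frac{d-1}{(d+1)(d-2)}$, so that
\begin{equation}\label{s}
(d+1)s=1+\frac\alpha4,\qquad \frac1{d+1}<s<\frac\alpha2 .
\end{equation}
The lower bound on $s$ makes the linear estimate work, and the upper bound makes the
nonlinear estimate work. We have $2<r<q$, and $\dot H^1\subset Z$ by Bernstein's
inequality. Finally, define $b$ by $\frac1b=\frac1{r'}-\frac1r$, that is, $\frac db=2-2s$.

\begin{lem}[Interpolations]\label{lem:interp}
For $w\in\dot H^1\cap H$ and $f\in L^k$,
\begin{align}
\|w\|_q^q&\lsm\|w\|_Z^{q-p}\,\|w\|_H^p,\label{intA}\\
\|f\|_{Z'}^a&\lsm\|f\|_k^k\,\|\nabla f\|_{2d/(d+4)}^{a-k}.\label{intB}
\end{align}
\end{lem}

\begin{proof}
Since $\frac dq=\frac{d-2}2-\frac1q$ and $\frac dp=\frac{d-1}2-\frac1p$, Bernstein's
inequality gives
\[
\|\Delta_jw\|_q\lsm2^{j/q}\min\bigl(\|w\|_Z,\ 2^{-j/p}\|w\|_H\bigr).
\]
As $p<q$, summing over $j$ yields \eqref{intA}.

For \eqref{intB}, let $\theta=\frac ka=\frac{4(d-1)}{d^2-4}$ and $\sigma=\frac s{1-\theta}$.
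We have $\theta\le\frac58$ and $s\le\frac5{28}$, so $0<\sigma<1$. Define $\ell$ by
$\frac d\ell=\frac{d+2}2+\sigma$. Bernstein's inequality gives
$\|\Delta_jf\|_\ell\lsm2^{-j\sigma}\|\nabla f\|_{2d/(d+4)}$. From
$\frac dk=\frac{d+2}2-\frac1k$ and $\frac\theta k=2s$ we get
$\frac1{r'}=\frac\theta k+\frac{1-\theta}\ell$. Hence
$\|\Delta_jf\|_{r'}\lsm2^{-js}\|f\|_k^\theta\|\nabla f\|_{2d/(d+4)}^{1-\theta}$ by H\"older.
\end{proof}

Integrating \eqref{intA} in time, we obtain
\begin{equation}\label{SZW}
\|w\|_{S(I)}\lsm\|w\|_{L^\infty(I;Z)}^{\frac1{d-1}}\|w\|_{W(I)}^{\frac{d-2}{d-1}}
\lsm\|w\|_{L^\infty(I;\dot H^1)}+\|w\|_{W(I)} .
\end{equation}

\subsection{Strichartz Estimates}
The following two estimates are standard; see \cite{GV}, and \cite{KT} for the
endpoint pair. The dispersive estimate states that, for $2\le n\le\infty$,
\begin{equation}\label{disp}
\|e^{it|\nabla|}\Delta_jf\|_n\lsm
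\Bigl(2^{jd}(1+2^j|t|)^{-\frac{d-1}2}\Bigr)^{\frac1{n'}-\frac1n}\|\Delta_jf\|_{n'} .
\end{equation}
The Strichartz estimate states that, for $\sigma\in\R$ and admissible pairs
$(q_1,r_1)$ and $(q_2,r_2)$, the function $u=K(t)(u_0,u_1)+\D f$ satisfies
\begin{multline}\label{str}
\|u\|_{L^{q_1}_t\dot B^{\sigma-\beta(r_1)}_{r_1,2}}
+\|\partial_tu\|_{L^{q_1}_t\dot B^{\sigma-1-\beta(r_1)}_{r_1,2}}\\
\lsm\|(u_0,u_1)\|_{\dot H^\sigma\times\dot H^{\sigma-1}}
+\|f\|_{L^{q_2'}_t\dot B^{\sigma-1+\beta(r_2)}_{r_2',2}}
\end{multline}
on any interval $I\ni0$, and $(u,\partial_tu)$ is continuous in
$\dot H^\sigma\times\dot H^{\sigma-1}$. Together with \eqref{SZW}, the case $\sigma=1$,
$q_2=r_2=p$ gives
\begin{equation}\label{str1}
\|u\|_{S(I)}+\|u\|_{W(I)}\lsm\|u\|_{\dot S^1(I)}
\lsm\|(u_0,u_1)\|_{\dot H^1\times L^2}+\|f\|_{W'(I)} .
\end{equation}

\begin{lem}[Duhamel estimate in $Z$]\label{lem:duhamel}
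For $t\ge0$,
\[
\|\D f(t)\|_Z^a\lsm\int_0^t\|f(\tau)\|_{Z'}^a\,d\tau .
\]
\end{lem}

\begin{proof}
Since $\frac db-1=1-2s=\frac1{a'}$, estimate \eqref{disp} with $n=r$ gives
\[
2^{js}\|\Delta_j\D f(t)\|_r\lsm
\int_0^t2^{j/a'}\bigl(1+2^j(t-\tau)\bigr)^{-\frac{d-1}{2b}}\|f(\tau)\|_{Z'}\,d\tau .
\]
The kernel is bounded in $L^{a'}(d\tau)$, uniformly in $j$ and $t$, because by \eqref{s}
\[
\frac{d-1}{2b}-\frac1{a'}=\frac{(d+1)s-1}d>0 .
\]
Apply H\"older's inequality in $\tau$ and take the supremum over $j$.
\end{proof}

\subsection{Nonlinear Estimates}
The chain rule of Christ and Weinstein \cite{CW} states that
$\||\nabla|^\sigma F(u)\|_n\lsm\||u|^\alpha\|_{n_1}\||\nabla|^\sigma u\|_{n_2}$ for
$0<\sigma<1$ and $1<n,n_1,n_2<\infty$ with $\frac1n=\frac1{n_1}+\frac1{n_2}$.
We use only its consequence
\begin{equation}\label{chain}
\|F(u)\|_{W'(I)}\lsm\|u\|_{S(I)}^\alpha\|u\|_{W(I)} .
\end{equation}
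The next lemma concerns functions of $x$ alone.

\begin{lem}[Lipschitz estimate]\label{lem:lip}
For $u,v\in\dot H^1\cap H$,
\[
\|F(u)-F(v)\|_{Z'}\lsm\bigl(\|u\|_H+\|v\|_H\bigr)^\alpha\|u-v\|_Z .
\]
\end{lem}

\begin{proof}
Write $F(u)-F(v)=Vw$, where $w=u-v$ and $V=\int_0^1F'(v+\lambda w)\,d\lambda$. Let
$A=(\|u\|_H+\|v\|_H)^\alpha$. Since $\frac d{\alpha b}=\frac dp-\frac12$, we have the
Sobolev embedding $H\subset L^{\alpha b}$. Since $\alpha a=p$, \eqref{Fprime} and
\eqref{diffs} give
$\|\delta_hV\|_a\lsm\|\delta_hu\|_p^\alpha+\|\delta_hv\|_p^\alpha\lsm|h|^{\alpha/2}A$.
Moreover, $-\Delta_{>j}V$ is the integral of $\delta_hV$ against a Schwartz function
of $h$ rescaled to length $2^{-j}$. Therefore
\[
\|V\|_b\lsm A,\qquad \|\Delta_{>j}V\|_a\lsm2^{-j\alpha/2}A .
\]
Define $m$ by $\frac1m=\frac1{r'}-\frac1a$. By \eqref{s},
$\frac dm=\frac{d-2}2-(\frac\alpha2-s)$, so $r<m<\infty$. Using Bernstein's inequality
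and summing geometric series, which converge because $0<s<\frac\alpha2$, we get
\[
\|\Delta_{>j}w\|_r\lsm2^{-js}\|w\|_Z,\qquad
\|\Delta_{\le j}w\|_m\lsm2^{j(\frac\alpha2-s)}\|w\|_Z .
\]
The operator $\Delta_{j+4}$ annihilates $\Delta_{\le j}V\cdot\Delta_{\le j}w$. Hence
\[
\|\Delta_{j+4}(Vw)\|_{r'}\lsm\|V\|_b\|\Delta_{>j}w\|_r+\|\Delta_{>j}V\|_a\|\Delta_{\le j}w\|_m
\lsm2^{-js}A\|w\|_Z .\qedhere
\]
\end{proof}

Lemmas \ref{lem:duhamel} and \ref{lem:lip} prove \eqref{key} for all
$u,v\in\dot S^1([0,t])$.

\section{Statements of main results}\label{sec:results}

All equations are understood in integral form, and $I$ denotes an interval
containing $0$.

\begin{defn}
A \emph{strong solution} of (NLW) on $I$ is a function $u\in C(I;\dot H^1)$ such that
$u=K(t)(u_0,u_1)+\D F(u)$ in the sense of distributions.
\end{defn}

\begin{thm}[Local existence]\label{thm:exist}
For every $(u_0,u_1)\in\dot H^1\times L^2$ there is $T>0$ such that (NLW) has a
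strong solution in $\dot S^1([0,T])$.
\end{thm}

\begin{thm}[Unconditional uniqueness]\label{thm:unique}
Let $u$ and $v$ be strong solutions on $I$ with the same data, and let $u\in S(J)$
for all compact $J\subset I$. Then $u=v$.
\end{thm}

No space-time bound is assumed on $v$. We now state the main theorem.

\begin{thm}[Long time perturbation]\label{thm:main}
Let $d\ge6$ and $E,E'>0$. There are positive constants $\epsilon_0$ and $C$,
depending only on $d,E,E'$, with the following property. Let $\tu$ solve
$\tu_{tt}-\Delta\tu=F(\tu)+e$ on $I\times\R^d$ with data $(\tu_0,\tu_1)$, and let
$0<\epsilon<\epsilon_0$. Suppose that
\begin{enumerate}
\item[(a)] $\|\tu\|_{L^\infty(I;\dot H^1)}+\|\partial_t\tu\|_{L^\infty(I;L^2)}+\|\tu\|_{W(I)}\le E$;
\item[(b)] $\|u_0-\tu_0\|_{\dot H^1}+\|u_1-\tu_1\|_{2}\le E'$;
\item[(c)] $\|K(t)(u_0-\tu_0,u_1-\tu_1)\|_{S(I)}\le\epsilon$ and $\|e\|_{W'(I)}\le\epsilon$.
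\end{enumerate}
Then (NLW) has exactly one strong solution $u$ on $I$ with data $(u_0,u_1)$, and
\begin{equation}\label{concl}
\|u-\tu\|_{\dot S^1(I)}\le CE',\qquad
\|u-\tu\|_{S(I)}\le C\epsilon^c,\qquad c=\frac4{d^2-4}.
\end{equation}
\end{thm}

This is \cite[Theorem 3.6]{BCLPZ}, with an explicit value of $c$. At the end of the
paper we add a supplement, Corollary \ref{cor:sharp}, which shows that the constant in the
first bound can be taken independent of $E'$.

\section{Local well-posedness}\label{sec:lwp}

\subsection{Existence}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
Let $u^0=K(t)(u_0,u_1)$ and $u^{n+1}=u^0+\D F(u^n)$. Let $\eta=\eta(d)$ be small, and
choose $J=[0,T]$ so that $\|u^0\|_{S(J)}+\|u^0\|_{W(J)}\le\eta$. By \eqref{str1},
\eqref{chain} and induction, $u^n\in\dot S^1(J)$ and
$\|u^n\|_{S(J)}+\|u^n\|_{W(J)}\le2\eta$. Then \eqref{key} gives
\[
\|u^{n+1}-u^n\|_{L^\infty(J;Z)}\lsm\eta^\alpha\|u^n-u^{n-1}\|_{L^\infty(J;Z)} .
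\]
So $(u^n)$ is Cauchy in $L^\infty(J;Z)$, and by \eqref{SZW} it converges in $S(J)$. The limit
$u$ lies in $W(J)$ by weak compactness. Since $F(u^n)\to F(u)$ in $L^k(J\times\R^d)$, we have
$u=u^0+\D F(u)$. Finally, $u\in\dot S^1(J)$ by \eqref{chain} and \eqref{str1}.
\end{proof}

We also record the usual bound on the size of a solution.

\begin{lem}\label{lem:size}
If $u\in\dot S^1([0,T])$ solves (NLW) and $\|u\|_{S([0,T])}\le L$, then
\[
\|u\|_{\dot S^1([0,T])}\le C(d,L)\,\|(u_0,u_1)\|_{\dot H^1\times L^2}.
\]
\end{lem}

\begin{proof}
Cut $[0,T]$ into at most $1+(L/\eta)^q$ intervals $J$ with $\|u\|_{S(J)}\le\eta$.
If $t_J$ is the left endpoint of $J$, then \eqref{str1} and \eqref{chain} give
\[
\|u\|_{\dot S^1(J)}\lsm\|(u,\partial_tu)(t_J)\|_{\dot H^1\times L^2}+\eta^\alpha\|u\|_{\dot S^1(J)} .
\]
For small $\eta=\eta(d)$ the last term can be absorbed. The left side controls the data
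for the next interval, and the claim follows.
\end{proof}

\subsection{Unconditional uniqueness}

\begin{proof}[Proof of Theorem \ref{thm:unique}]
By time reversal we may take $I=[0,T]$. Let $w=u-v$ and $f=F(u)-F(v)$, so that $w=\D f$.
Let $\rho=\frac{2(d-1)}{d-3}$. The pair $(2,\rho)$ is admissible, and
$\frac1{\rho'}=\frac12+\frac1{d-1}$.

First, $f\in L^\infty(I;L^{\rho'})$. Indeed, $f$ is bounded in
$L^{2d/(d+2)}\subset\dot H^{-1}$, so $w=\D f$ is bounded in $L^2$. As
$|f|\lsm(|u|+|v|)^\alpha|w|$, it follows that $f$ is also bounded in $L^{2d/(d+4)}$, and
$\rho'$ lies between these two exponents.

Suppose that $w=0$ on $[0,t_1]$, where $0\le t_1<T$, and let $J=[t_1,t_1+\delta]\subset I$.
Define
\[
\frac1{q_1}=\frac12-\frac2{d+1},\qquad \frac1{r_1}=\frac1{\rho'}-\frac2{d+1}.
\]
This pair is admissible, and $\beta(r_1)=\frac{d-3}{2(d-1)}=1-\beta(\rho)$. Apply
\eqref{str} with $\sigma=\beta(r_1)$ and $(q_2,r_2)=(2,\rho)$. Since $f$ vanishes before
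time $t_1$, we get
\begin{equation}\label{u1}
\|w\|_{L^{q_1}(J;L^{r_1})}+\|w\|_{L^2(J;\dot B^{-2/(d-1)}_{\rho,2})}
\lsm\|f\|_{L^2(J;L^{\rho'})} .
\end{equation}
Next, define $n\ge2$ and $\gamma>0$ by $\frac{1+\alpha}n=\frac1\rho+\frac\alpha2$ and
$(1+\alpha)\gamma=\alpha-\frac2{d-1}$. Then $\frac dn-\gamma=\frac d{(1+\alpha)\rho'}$.
Sobolev embedding, followed by H\"older's inequality in $x$ and in $j$, gives
\begin{equation}\label{u2}
\bigl\||w|^{1+\alpha}\bigr\|_{\rho'}\lsm\|w\|_{\dot B^\gamma_{n,2}}^{1+\alpha}
\lsm\|w\|_{\dot B^{-2/(d-1)}_{\rho,2}}\|w\|_{\dot H^1}^\alpha .
\end{equation}
Now $|f|\lsm|u|^\alpha|w|+|w|^{1+\alpha}$. We bound the first term by H\"older's
inequality and the second by \eqref{u2}, and then use \eqref{u1}. This yields
\[
\|f\|_{L^2(J;L^{\rho'})}\lsm
\Bigl(\|u\|_{S(J)}^\alpha+\|w\|_{L^\infty(J;\dot H^1)}^\alpha\Bigr)\|f\|_{L^2(J;L^{\rho'})} .
\]
The factor in parentheses tends to zero with $\delta$, because $w\in C(I;\dot H^1)$ and
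$w(t_1)=0$. So for small $\delta$ we have $f=0$, and hence $w=0$, on $J$. By continuity,
$w=0$ on $I$.
\end{proof}

\section{Long time perturbation}\label{sec:pert}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Uniqueness follows from Theorem \ref{thm:unique} once a solution in $S(I)$ has been found.
By time reversal and exhaustion it suffices to treat $I=[0,T]$, with constants
independent of $T$. Assume $\epsilon\le1$. The letter $M$ denotes constants that depend
only on $d,E,E'$.

\smallskip
\emph{Step 1. Correction of the data.}
By (a) and \eqref{SZW}, $\|\tu\|_{S(I)}\lsm E$. Then \eqref{chain} and \eqref{str1} give
\begin{equation}\label{tu}
\|\tu\|_{\dot S^1(I)}\lsm E+E^{1+\alpha}+1 .
\end{equation}
Hypothesis (c) need not make the difference of the data small in $Z$. We therefore
compare $u$ with
\[
v=K(t)(u_0,u_1)+\D F(\tu)=\tu+K(t)(u_0-\tu_0,u_1-\tu_1)-\D e .
\]
By (b), (c) and \eqref{str1},
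\[
\|v\|_{\dot S^1(I)}\le M,\qquad \|v-\tu\|_{S(I)}\lsm\epsilon .
\]
Let $g=F(v)-F(\tu)$. H\"older's inequality gives $\|g\|_{L^k(I\times\R^d)}\le M\epsilon$.
Since $\|\nabla F(w)\|_{2d/(d+4)}\lsm\|w\|_{\dot H^1}^{1+\alpha}$ for every $w\in\dot H^1$,
we also have $\|\nabla g(t)\|_{2d/(d+4)}\le M$ for all $t\in I$. Thus \eqref{intB} and
Lemma \ref{lem:duhamel} give
\begin{equation}\label{source}
\|\D g(t)\|_Z^a\lsm\int_I\|g\|_{Z'}^a\,d\tau\le M\epsilon^k,\qquad t\in I .
\end{equation}

\smallskip
\emph{Step 2. Gronwall's lemma.}
Suppose that $u\in\dot S^1(J)$ solves (NLW) on $J=[0,T']\subset I$, and that
$\|u-\tu\|_{S(J)}\le1$. Lemma \ref{lem:size} gives $\|u\|_{\dot S^1(J)}\le M$. We have
\[
u-v=\D g+\D\bigl(F(u)-F(v)\bigr).
\]
So, by \eqref{source} and \eqref{key}, the continuous function $y(t)=\|u(t)-v(t)\|_Z^a$
satisfies
\[
y(t)\lsm M\epsilon^k+\int_0^t\bigl(\|u\|_H^p+\|v\|_H^p\bigr)\,y\,d\tau,\qquad t\in J .
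\]
The weight has integral $\|u\|_{W(J)}^p+\|v\|_{W(J)}^p\le M$ over $J$. Gronwall's lemma
gives $y\le M\epsilon^k$ on $J$. Since $\frac k{a(d-1)}=c$, we conclude from \eqref{SZW} that
\begin{equation}\label{close}
\|u-\tu\|_{S(J)}\le\|u-v\|_{S(J)}+\|v-\tu\|_{S(J)}\le M\epsilon^c .
\end{equation}
Choose $\epsilon_0$ so that the right side is at most $\frac12$.

\smallskip
\emph{Step 3. Continuation.}
By Theorems \ref{thm:exist} and \ref{thm:unique}, there is a maximal interval $[0,T^*)$
carrying a solution $u$ that lies in $\dot S^1$ of each compact subinterval. The function
$T'\mapsto\|u-\tu\|_{S([0,T'])}$ is continuous and vanishes at $0$. By Step 2 it takes no value
in $(\frac12,1]$. Hence \eqref{close} and the bound $\|u\|_{\dot S^1(J)}\le M$ hold for every
$J=[0,T']\subset I\cap[0,T^*)$.

If $T^*\le T$, then $F(u)\in W'([0,T^*))$ by \eqref{chain}. By \eqref{str1}, $u$ then extends
to an element of $\dot S^1([0,T^*])$, and Theorem \ref{thm:exist} continues it beyond $T^*$.
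This contradicts maximality, so $T^*>T$. The second bound in \eqref{concl} is
\eqref{close} with $J=I$. By \eqref{tu} we also have $\|u-\tu\|_{\dot S^1(I)}\le M$, which is the first
bound with $C=M/E'$.
\end{proof}

The theorem is now proved. The following supplement sharpens the first bound in
\eqref{concl}. It is the only place where $F(u)-F(\tu)$ is estimated in a dual Strichartz
space at the energy level; the computation is that of \cite[Lemma 2.10]{BCLPZ}.

\begin{cor}\label{cor:sharp}
In the setting of Theorem \ref{thm:main}, let $w=u-\tu$. Then
\[
\|w\|_{\dot S^1(I)}\le C(d,E)\Bigl(\|(u_0-\tu_0,u_1-\tu_1)\|_{\dot H^1\times L^2}
+\epsilon+\|w\|_{S(I)}^\alpha\Bigr).
\]
In particular, after decreasing $\epsilon_0(d,E,E')$, we have $\|w\|_{\dot S^1(I)}\le C(d,E)E'$.
If the data differ by at most $\epsilon$ in $\dot H^1\times L^2$, and $\epsilon$ is small
depending on $d$ and $E$, then $\|w\|_{\dot S^1(I)}\le C(d,E)\epsilon^{\alpha c}$.
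\end{cor}

\begin{proof}
Again we may take $I=[0,T]$. Write
$\delta_hF(u)=\delta_hu\int_0^1F'(u+\lambda\delta_hu)\,d\lambda$, do the same for $\tu$, and
subtract. By \eqref{Fprime} and H\"older's inequality,
\[
\|\delta_h(F(u)-F(\tu))\|_{p'}\lsm\|u\|_q^\alpha\|\delta_hw\|_p+\|w\|_q^\alpha\|\delta_h\tu\|_p .
\]
By \eqref{diffs} and \eqref{str}, on any compact interval $J\subset I$ with left endpoint $t_J$,
\[
\|w\|_{\dot S^1(J)}\lsm\|(w,\partial_tw)(t_J)\|_{\dot H^1\times L^2}+\epsilon
+\|w\|_{S(I)}^\alpha\|\tu\|_{\dot S^1(I)}+\|u\|_{S(J)}^\alpha\|w\|_{\dot S^1(J)} .
\]
We know that $\|u\|_{S(I)}\lsm E+1$, and $\tu$ obeys \eqref{tu}. Absorbing the last term as in
Lemma \ref{lem:size} gives the stated estimate. The two consequences follow from it and
the second bound in \eqref{concl}; for the last one, take $E'=1$ and verify (c) by \eqref{str1}.
\end{proof}

\end{document}
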